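\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Det}{Det}

\title{A short proof of the interaction estimate\\ for two cavities at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the energy $\int|Du|^n$ of incompressible, invertible deformations of a body in $\R^n$ with two small holes. Henao and Serfaty bounded it from below by the cost of two isolated cavities plus a logarithmic interaction term. Their proof rests on the sharp quantitative isoperimetric inequality and on an optimization problem for three overlapping balls. We give a short proof that needs neither. We show, by elementary means, that a map of the sphere whose energy is nearly minimal for the volume it encloses is uniformly close to a similarity. The interaction term then comes from comparing three radii. The resulting bound is stronger in every dimension: the coefficient of the interaction term is proportional to the volume of the smaller cavity.
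\end{abstract}

\section{Introduction}

\subsection{Motivation}

A nearly incompressible solid under strong tension can respond by opening cavities. The variational theory of this phenomenon goes back to Ball \cite{Ball}, and was freed from symmetry assumptions by M\"uller and Spector \cite{MS}. For the energy $\int|Du|^p$ in $\R^n$, the exponent $p=n$ is critical: enlarging a hole of radius $\ep$ by a volume $v$ has a cost of order $v|\log\ep|$. As for Ginzburg--Landau vortices \cite{BBH}, one may subtract this divergent term and ask what the remainder says about the interaction between singularities.

Henao and Serfaty \cite{HS} addressed this question for two cavities. Their main lower bound, \cite[Theorem 1]{HS}, shows that the remainder is logarithmically large when the cavitation points are close on the scale of the cavities and far apart on the scale of the holes. It quantifies the competition between round, separate cavities and coalescing ones. Our purpose is to give a simpler proof of that theorem.

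\subsection{Method and main result}

Let $\Omega\subset\R^n$, $n\ge2$, be open and bounded, and let $\Omega_\ep$ be obtained from it by removing two disjoint closed balls $\overline B(a_1,\ep_1)$ and $\overline B(a_2,\ep_2)$. Put
\[
a:=\frac{a_1+a_2}2,\qquad d:=|a_1-a_2|,\qquad \ep:=\max\{\ep_1,\ep_2\},\qquad
W(F):=\frac1n\left(\left|\frac F{\sqrt{n-1}}\right|^n-1\right).
\]
Given a deformation $u$ of $\Omega_\ep$, we call $v_i$ the volume gained by the $i$-th hole, and we label the holes so that $v_1\ge v_2$. Precise definitions, including that of the invertibility condition INV, are in Section \ref{se:degree}.

We keep the general scheme of \cite{HS}. If a map $f:\Sn\to\R^n$ encloses the region $E_f$, then the isoperimetric and H\"older inequalities show that the \emph{deficit}
\[
\Delta(f):=\omega_n\fint_{\Sn}\left|\frac{\nabla f}{\sqrt{n-1}}\right|^n\dd\Hn-|E_f|
\]
is nonnegative (see also Sivaloganathan--Spector \cite{SS}). One applies this to $u$ on the spheres that fill the three annuli
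\begin{equation}\label{eq:annuli}
\{\ep_1<|x-a_1|<d/2\},\qquad\{\ep_2<|x-a_2|<d/2\},\qquad\{d<|x-a|<R\},
\end{equation}
and obtains the leading terms of the energy. If the deficit vanished on one sphere of each annulus, then two disjoint balls of volumes at least $v_1$ and $v_2$ would fit in a ball of volume $v_1+v_2+\omega_nr^n$, where $r$ is the radius of the outer sphere. For small $r$ this is impossible, and the problem is to turn this obstruction into an estimate.

In \cite{HS} this is done by measuring in $L^1$ how far each enclosed region is from a ball, using the theorem of Fusco, Maggi and Pratelli \cite{FMP}. The approximating balls may then overlap, and a long analysis is needed to find their best position. We use instead that the exponent $n$ exceeds the dimension of the sphere, so that the deficit controls the map itself in the uniform norm.

\begin{proposition}\label{pr:rigid}
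Let $f\in W^{1,n}(\Sn,\R^n)$, and define $\rho\ge0$ by $|E_f|=\omega_n\rho^n$. Then $\Delta(f)\ge0$, and there are $y\in\R^n$ and $Q\in O(n)$ such that
\begin{equation}\label{eq:rigid}
|f(\xi)-y-\rho Q\xi|\le\eta:=C\Delta(f)^{1/n}\qquad\text{for all }\xi\in\Sn,
\end{equation}
where $C$ depends only on $n$. Consequently,
\begin{equation}\label{eq:balls}
B(y,\rho-\eta)\subset E_f\subset\overline B(y,\rho+\eta).
\end{equation}
\end{proposition}

With true inclusions available, the only geometry we need is that the radii of two disjoint balls inside a third add up to at most the radius of the third. This leads to the main result.

\begin{theorem}[Lower bound]\label{th:main}
Assume that $\ep\le d/2$, $R>d$ and $B(a,R)\subset\Omega$. Let $u\in W^{1,n}(\Omega_\ep,\R^n)$ satisfy condition INV and $\Det Du=\mathcal L^n$ in $\Omega_\ep$, with cavity volumes $v_1\ge v_2\ge0$. Set
\[
X:=\int_{\Omega_\ep\cap B(a,R)}W(Du)\dd x-v_1\log\frac R{2\ep_1}-v_2\log\frac R{2\ep_2},
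\]
and define $\ell\ge 0$ by $\omega_n\ell^n=v_1^{1-1/n}v_2^{1/n}$. Then, for some $c>0$ depending only on $n$,
\begin{equation}\label{eq:new}
X\ge c\,v_2\log_+\min\left\{\frac\ell d,\frac Rd,\frac d\ep\right\}.
\end{equation}
In particular,
\begin{equation}\label{eq:HS}
X\ge c\,(v_1+v_2)\left(\Big(\frac{v_2}{v_1+v_2}\Big)^{\frac n{n-1}}-\frac{\omega_nd^n}{v_1+v_2}\right)_+
\log\min\left\{\Big(\frac{v_1+v_2}{2^n\omega_nd^n}\Big)^{\frac1{n^2}},\frac Rd,\frac d\ep\right\}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:HS} is \cite[Theorem 1]{HS}; its right-hand side is read as zero if $v_1=v_2=0$. Inequality \eqref{eq:new} improves both the coefficient and the range of distances $d$ for which an interaction is detected.

\subsection{Additional comments and remarks}

First, Proposition \ref{pr:rigid} has several predecessors. In the plane, inclusions like \eqref{eq:balls} go back to Bonnesen \cite{Bon}. The use of the spectrum of the sphere in isoperimetric problems is due to Hurwitz \cite{Hur} and, for stability, to Fuglede \cite{Fug}. Closest to us is the work of Luckhaus and Zemas \cite{LZ} on almost isometric maps from $\Sn$ to $\R^n$. We borrow from it the idea of playing the formula for the enclosed volume against the sharp Poincar\'e inequality. The much harder case of the conformal exponent $n-1$ is treated in \cite{LZ} and by Guerra, Lamy and Zemas \cite{GLZ}. None of these stability theorems is used here. A later variant of the planar cavitation bound, still based on \cite{FMP}, appears in \cite{CH}.

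Second, the conditions $R>d$ and $\ep\le d/2$ are not written in the statement of \cite[Theorem 1]{HS}. Its proof assumes them when it integrates over \eqref{eq:annuli}, and neither can be dropped. To see this, let $\Omega$ be a large ball and take the radial map
\[
u(x)=\Big(|x-a_1|^n+\frac{v_1}{\omega_n}\Big)^{1/n}\frac{x-a_1}{|x-a_1|},\qquad v_1>0 .
\]
Here $v_2=0$, so \eqref{eq:HS} asserts that the energy is at least $v_1|\log\ep_1|-O(1)$ as $\ep_1\to0$. The density $W(Du)$ equals $v_1/(n\omega_n|x-a_1|^n)$ up to an integrable term. If $R<d/2$, the energy in $B(a,R)$ stays bounded. If $R>d$ but $\ep_2=d-2\ep_1$, the second hole covers about half of each sphere $\partial B(a_1,r)$ with $\ep_1\ll r\ll d$, and the energy is only $(\frac12+o(1))v_1|\log\ep_1|$.

Finally, our argument settles two points in the proof given in the arXiv version of \cite{HS}. Proposition 1.3 there quotes \cite{FMP} with the first power of the Fraenkel asymmetry, whereas the correct power is two. This is harmless for $n=2$, but for $n\ge3$ that route then gives the exponent $2$ in place of $\frac n{n-1}$ in \eqref{eq:HS}. Also, integration over \eqref{eq:annuli} produces $d/(2\ep)$ rather than $d/\ep$. Step 3 of our proof serves only to recover this factor $2$.

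\subsection{Plan of the paper}

Section \ref{se:prelim} fixes the notation and collects the standard facts about enclosed regions. Theorem \ref{th:main} is deduced from Proposition \ref{pr:rigid} in Section \ref{se:main}, and the proposition is proved in Section \ref{se:rigid}.

\section{Notation and preliminaries}\label{se:prelim}

\subsection{General notation}

The letters $c$ and $C$ denote positive constants that depend only on $n$. We write $|E|$ or $\mathcal L^n(E)$ for Lebesgue measure, $\omega_n$ for the volume of the unit ball, $\fint$ for averages, $\nabla$ for the tangential gradient on $\Sn$, and $\log_+t:=\log\max\{t,1\}$. Matrices carry the Frobenius norm. An open ball of nonpositive radius is empty.

\subsection{Area and perimeter}

Maps $f\in W^{1,n}(\Sn,\R^n)$ are taken to be continuous, by Morrey's inequality. Since $n>n-1$, they satisfy the area formula \cite{MM}. Their Jacobian is at most $|\nabla f/\sqrt{n-1}|^{n-1}$ by the inequality of arithmetic and geometric means. Hence, for Borel sets $A\subset\Sn$ and Borel functions $\phi\ge0$,
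\begin{equation}\label{eq:area}
\int_{f(A)}\phi\dd\Hn\le\int_A\phi(f)\left|\frac{\nabla f}{\sqrt{n-1}}\right|^{n-1}\dd\Hn .
\end{equation}
A bounded open set $E$ with $\Hn(\partial E)<\infty$ has finite perimeter, and its perimeter measure is at most the restriction of $\Hn$ to $\partial E$ \cite[Chapter 3]{AFP}. The classical isoperimetric inequality and the divergence theorem therefore give
\begin{equation}\label{eq:iso}
n\omega_n^{1/n}|E|^{\frac{n-1}n}\le\Hn(\partial E),\qquad n|E|\le\int_{\partial E}|y|\dd\Hn(y).
\end{equation}

\subsection{Degree and topological image}\label{se:degree}

The region enclosed by a continuous map $f$ of a sphere $S$ is
\[
E_f:=\{y\in\R^n\setminus f(S):\deg(f,S,y)\ne0\}.
\]
It is open and bounded, and $\partial E_f\subset f(S)$.

For $u\in W^{1,n}$ the distributional determinant $\Det Du$ agrees with the pointwise one, so our hypothesis says that $\det Du=1$ a.e. We recall the classical properties of $W^{1,n}$ maps with positive Jacobian (\cite{VG}, \cite[Chapter 5]{FG}). The map $u$ has a continuous representative, which we always use. If $N(A,y)$ is the number of preimages of $y$ in $A$, then
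\begin{equation}\label{eq:count}
\int_{\R^n}N(A,y)\dd y=\int_A\det Du\dd x=|A|,\qquad \deg(u,U,y)=N(U,y)\quad\text{for a.e. }y,
\end{equation}
for every measurable $A\subset\Omega_\ep$ and every open $U\subset\subset\Omega_\ep$ with $|\partial U|=0$. In particular, images and preimages of null sets are null.

For a ball $B=B(x,r)$ with $\partial B\subset\Omega_\ep$, we denote by $E(B)$ or $E(x,r)$ the region enclosed by $u|_{\partial B}$, also called the topological image of $B$.

\begin{definition}[\cite{MS,HS}]
Such a ball, or its radius, is \emph{good} if $u|_{\partial B}$ is of class $W^{1,n}$, with derivative the tangential part of $Du$, and
\[
u(z)\in E(B)\ \text{ for a.e. }z\in\Omega_\ep\cap B,\qquad u(z)\notin E(B)\ \text{ for a.e. }z\in\Omega_\ep\setminus B.
\]
Condition INV holds if, for every $x\in\R^n$, almost every $r$ with $\partial B(x,r)\subset\Omega_\ep$ is good. The cavity volumes are $v_i:=\lim_{r\downarrow\ep_i}|E(a_i,r)|-\omega_n\ep_i^n$, the limit being taken along good radii.
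\end{definition}

The sets $E(a_i,r)$ increase with $r$, as we check below, so this agrees with the definition of $v_i$ in \cite{HS}. From now on the hypotheses of Theorem \ref{th:main} are in force and, without loss of generality, $\Omega=B(a,R)$. To treat the annuli \eqref{eq:annuli} together, we put
\[
a_0:=a,\qquad v_0:=v_1+v_2,\qquad I_0:=(d,R),\qquad I_i:=(\ep_i,d/2)\quad(i=1,2).
\]
The next lemma is essentially due to M\"uller and Spector \cite{MS}. We include a proof because our balls surround holes.

\begin{lemma}\label{le:inv}
If $i\in\{0,1,2\}$ and $r\in I_i$ is good, then $|E(a_i,r)|=v_i+\omega_nr^n$. If $r_i\in I_i$ are good for $i=0,1,2$, then, up to null sets, $E(a_1,r_1)$ and $E(a_2,r_2)$ are disjoint subsets of $E(a_0,r_0)$.
\end{lemma}

\begin{proof}
Countably many good balls separate the points of $\Omega_\ep$, so $u$ is one-to-one outside a null set. Let $B$ be a good ball, and let $B_j\subset\subset B$ be one or two good balls with disjoint closures, such that $U:=B\setminus\bigcup_j\overline B_j\subset\subset\Omega_\ep$. By \eqref{eq:count}, $|u(U)|=|U|$ and
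\[
\deg(u,\partial B,\cdot)=\chi_{u(U)}+\sum_j\deg(u,\partial B_j,\cdot)\quad\text{a.e.}
\]
By INV, $u(U)\cap E(B_j)$ is null. Therefore, provided the $E(B_j)$ are disjoint, $E(B)$ is the disjoint union of $u(U)$ and the $E(B_j)$, up to null sets.

With one inner ball, this shows that $E(a_i,r)$ increases with $r$ and that $|E(a_i,r)|-\omega_nr^n$ is constant, hence equal to $v_i$, for $i=1,2$. With two inner balls it gives the remaining assertions, once we know that $E(B_1)\cap E(B_2)=\varnothing$ for good balls $B_i=B(a_i,r_i)$ with $r_i>\ep_i$ and $r_1+r_2<d$.

The set $u^{-1}(u(\partial B_2))$ is null. After enlarging $r_1$ slightly, we may thus assume that it meets $\partial B_1$ in an $\Hn$-null set. By \eqref{eq:area}, $\Gamma:=u(\partial B_1)\cap u(\partial B_2)$ is then $\Hn$-null. By INV and continuity, $u(\partial B_1)$ misses the open set $E(B_2)$, and $u(\partial B_2)$ misses $E(B_1)$. So the boundary of the open set $E(B_1)\cap E(B_2)$ lies in $\Gamma$, and this set is empty by \eqref{eq:iso}.
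\end{proof}

\section{The lower bound}

\subsection{Two cavities: proof of Theorem \ref{th:main}}\label{se:main}

We take Proposition \ref{pr:rigid} for granted until Section \ref{se:rigid}.

\medskip\noindent\emph{Step 1: splitting the energy.}
For $i\in\{0,1,2\}$ and good $r\in I_i$, define
\[
\Delta_i(r):=r\int_{\partial B(a_i,r)}W(Du)\dd\Hn-v_i .
\]
The map $f(\xi):=u(a_i+r\xi)$ satisfies $|\nabla f|\le r|Du|$ and, by Lemma \ref{le:inv}, $|E_f|=v_i+\omega_nr^n$. Hence $0\le\Delta(f)\le\Delta_i(r)$. We write $\rho_i$ and $\eta_i$ for the numbers that Proposition \ref{pr:rigid} associates with $f$, so that
\begin{equation}\label{eq:rhoeta}
\omega_n\rho_i^n=v_i+\omega_nr^n,\qquad\eta_i^n\le C\Delta_i(r).
\end{equation}
Let $P:=B(a,d)\setminus(B(a_1,d/2)\cup B(a_2,d/2))$. Polar coordinates in the three annuli give
\begin{equation}\label{eq:split}
X=\int_PW(Du)\dd x+\sum_{i=0}^2\int_{I_i}\Delta_i(r)\frac{\dd r}r .
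\end{equation}
Since $\det Du=1$ implies $|Du|^2\ge n$, we have $W(Du)\ge c|Du|^n$. Thus every term in \eqref{eq:split} is nonnegative.

\medskip\noindent\emph{Step 2: comparing three radii.}
Write $v_1=\omega_n\alpha^n$ and $v_2=\omega_n\beta^n$, so that $\alpha\ge\beta$ and $\ell^n=\alpha^{n-1}\beta$. Let
\[
T:=\min\left\{\frac\ell d,\frac Rd,\frac d{2\ep}\right\}.
\]
For almost every $t$ with $1<t<T$, the radii $r_0:=td$ and $r_1=r_2:=d/(2t)$ are good and $r_i\in I_i$. By Lemma \ref{le:inv} and \eqref{eq:balls}, a ball of radius $\rho_0+\eta_0$ contains two disjoint balls of radii $\rho_1-\eta_1$ and $\rho_2-\eta_2$. Hence
\[
\rho_1+\rho_2-\rho_0\le\eta_0+\eta_1+\eta_2,
\]
and this remains true if one or both of the inner balls are empty. On the other hand, $\rho_1\ge\alpha$, $\rho_2\ge\beta$, and
\[
\rho_0^n\le\alpha^n+\alpha^{n-1}\beta+\beta^n\le\alpha^{n-2}(\alpha^2+\alpha\beta+\beta^2)\le\big(\alpha+\tfrac34\beta\big)^n .
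\]
It follows that $\eta_0+\eta_1+\eta_2\ge\beta/4$. By \eqref{eq:rhoeta},
\[
\Delta_0(td)+\Delta_1\Big(\frac d{2t}\Big)+\Delta_2\Big(\frac d{2t}\Big)\ge c\,v_2 .
\]
Integrating against $\dd t/t$ and using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:T}
X\ge c\,v_2\log_+T .
\end{equation}

\medskip\noindent\emph{Step 3: the factor $2$.}
Fix a good $r\in I_0$. Consider the chords of $B(a,r)$ parallel to the line through $a_1$ and $a_2$, at a distance from it between $r/2$ and $3r/4$. They lie in $G:=P\cup(B(a,r)\setminus B(a,d))$ and have length greater than $r$. By \eqref{eq:rigid}, the images of the two endpoints of such a chord are at least $\rho_0-2\eta_0$ apart. Integrating $|Du|$ along the chords, averaging over them, and using H\"older's inequality, we find
\[
\rho_0-2\eta_0\le Cr^{1-n}\int_G|Du|\dd x\le C\Big(\int_GW(Du)\dd x\Big)^{1/n}.
\]
By \eqref{eq:split}, the last integral is at most $X+v_0\log(r/d)$. Thus \eqref{eq:rhoeta} gives
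\[
v_0\le C_1\Big(\Delta_0(r)+X+v_0\log\frac rd\Big)
\]
for some $C_1=C_1(n)\ge1$. Let $\tau:=\min\{\log(R/d),1/(2C_1)\}$. For $d<r<de^\tau$ the last term can be absorbed, leaving $v_0\le2C_1(\Delta_0(r)+X)$. Integration against $\dd r/r$ yields $\tau v_0\le2C_1(1+\tau)X\le4C_1X$, and so
\begin{equation}\label{eq:two}
X\ge c\,v_2\log\min\{R/d,2\}.
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
Since $R/d>1$ and $d/(2\ep)\ge1$, we have
\[
\min\{\ell/d,\,R/d,\,d/\ep\}\le\max\{T,1\}\cdot\min\{R/d,2\}.
\]
Adding \eqref{eq:T} and \eqref{eq:two} therefore proves \eqref{eq:new}.

To deduce \eqref{eq:HS}, we may assume $v_0>0$. Put $m:=v_2/v_0$ and $\theta:=\omega_nd^n/v_0$. If $m^{n/(n-1)}\le\theta$, then \eqref{eq:HS} only says that $X\ge0$. Otherwise $(\ell/d)^n\ge m/\theta>\theta^{-1/n}$, so that $\ell/d>(2^n\theta)^{-1/n^2}$. As $v_0(m^{n/(n-1)}-\theta)\le v_2$, inequality \eqref{eq:HS} follows from \eqref{eq:new}. \qed

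\subsection{Estimate on one sphere: proof of Proposition \ref{pr:rigid}}\label{se:rigid}

All averages and norms are taken over $\Sn$. Let $g:=|\nabla f|/\sqrt{n-1}$. The statement is trivial for constant maps. After a translation and a dilation, we may thus assume that $\fint f=0$ and $\fint g^n=1$. Then $\fint g^2\le1$ and $\fint g^{n-1}\le1$ by H\"older's inequality, and $s:=|f|\le C$ by Morrey's inequality. Since $\partial E_f\subset f(\Sn)$, \eqref{eq:area} and \eqref{eq:iso} give
\begin{equation}\label{eq:twofacts}
\rho^{n-1}\le\fint g^{n-1},\qquad\rho^n\le\fint s\,g^{n-1}.
\end{equation}
In particular $\rho\le1$, and $\delta:=\Delta(f)/\omega_n=1-\rho^n$ belongs to $[0,1]$.

\medskip\noindent\emph{Step 1: $g$ and $s$ are close to $1$.}
Consider the polynomial
\[
\psi(t):=(n-1)t^n-nt^{n-1}+1=(t-1)^2\sum_{k=0}^{n-2}(k+1)t^k .
\]
It satisfies $\psi(t)\ge(t-1)^2$ for $t\ge0$ and $\psi(t)\ge t^n/4$ for $t\ge2$. By the first inequality in \eqref{eq:twofacts},
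\begin{equation}\label{eq:psi}
\fint\psi(g)=n-n\fint g^{n-1}\le n(1-\rho^{n-1})\le n\delta .
\end{equation}
Next, we have pointwise
\[
(s-1)g^{n-1}+\tfrac12(1-s^2)+\tfrac14(s-1)^2=(s-1)(g^{n-1}-1)-\tfrac14(s-1)^2\le C\psi(g).
\]
Indeed, where $g\le2$ the middle expression is at most $(g^{n-1}-1)^2\le C(g-1)^2$. Where $g\ge2$ it is at most $Cg^{n-1}$, because $s\le C$. We now average this inequality. By \eqref{eq:twofacts}, $\fint(s-1)g^{n-1}\ge\rho^n-1=-\delta$. Using also $\fint g^2\le1$ and \eqref{eq:psi}, we obtain
\begin{equation}\label{eq:key}
\frac12\fint(g^2-s^2)+\frac14\fint(s-1)^2\le C\delta .
\end{equation}

\medskip\noindent\emph{Step 2: $f$ is close to an isometry in $W^{1,2}$.}
Expand $f(\xi)=A\xi+w(\xi)$, where $A$ is a matrix with $|A|\le C$ and $w$ contains the spherical harmonics of degree at least two. The Laplacian of $\Sn$ has eigenvalue $n-1$ in degree one, and eigenvalues at least $2n$ in higher degrees. Hence
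\[
\fint(g^2-s^2)=\fint\Big(\frac{|\nabla w|^2}{n-1}-|w|^2\Big)\ge c\|w\|_{W^{1,2}}^2 .
\]
So \eqref{eq:key} bounds both $\|w\|_{W^{1,2}}$ and $\|s-1\|_{L^2}$ by $C\sqrt\delta$. It follows that $\big\||A\xi|-1\big\|_{L^2}\le C\sqrt\delta$. Write $A=QS$, with $Q\in O(n)$ and $S$ symmetric and positive semidefinite. The map $M\mapsto\|\xi\cdot M\xi\|_{L^2}$ is a norm on symmetric matrices, so
\[
|A-Q|=|S-I|\le|S^2-I|\le C\big\||A\xi|^2-1\big\|_{L^2}\le C\sqrt\delta .
\]
Thus $h(\xi):=f(\xi)-Q\xi$ satisfies $\fint|\nabla h|^2\le C\delta$.

\medskip\noindent\emph{Step 3: the uniform bound.}
We have $|\nabla h|\le\sqrt{n-1}\,(g+1)$. Hence $|\nabla h|^n\le C|\nabla h|^2$ where $g\le2$, and $|\nabla h|^n\le C\psi(g)$ where $g\ge2$. By Step 2 and \eqref{eq:psi}, $\fint|\nabla h|^n\le C\delta$. Since $h$ has mean zero, Morrey's inequality gives $\|h\|_{L^\infty}\le C\delta^{1/n}$. Together with $0\le1-\rho\le\delta\le\delta^{1/n}$, this proves \eqref{eq:rigid} with $y=0$.

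Finally, if $\big||z|-\rho\big|>\eta$, the linear homotopy from $f$ to $\xi\mapsto\rho Q\xi$ avoids $z$. Therefore $\deg(f,\Sn,z)=\pm1$ for $|z|<\rho-\eta$, and $\deg(f,\Sn,z)=0$ for $|z|>\rho+\eta$. This is \eqref{eq:balls}. \qed

\end{document}
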